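# Packing rigid subgraphs and spanning trees: a short proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheriyan, Durand de Gevigney and Szigeti proved that every $(6k+2\ell,2k)$-connected simple graph contains $k$ rigid spanning subgraphs and $\ell$ spanning trees, pairwise edge-disjoint. Their proof rests on the Lovász–Yemini rank formula and the matroid union theorem. We deduce their theorem, under a weaker hypothesis, from the same two tools and one short counting lemma. We then derive both tools, in the form needed, from the product rule for derivatives. The complete proof uses only double counting and elementary linear algebra.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple graph with $n\ge 2$ vertices. For real $a,b>0$, call $G$ **$(a,b)$-connected** if, for every partition $V=P\cup S\cup Q$ with $P,Q\neq\emptyset$ and $S$ possibly empty, at least $a-b|S|$ edges join $P$ to $Q$. Increasing $b$ weakens this condition. *Rigid* means generically rigid in the plane; the definition is recalled in Section 2.

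**Theorem.** *Let $k\ge1$ and $\ell\ge0$ be integers, and put $t=k+\ell/3$. Every $(6t,2t)$-connected simple graph contains $k$ rigid spanning subgraphs and $\ell$ spanning trees, pairwise edge-disjoint.*

Since $6t=6k+2\ell$ and $2t\ge 2k$, this contains the main theorem of Cheriyan, Durand de Gevigney and Szigeti [2], which assumes $(6k+2\ell,2k)$-connectivity.

### Previous results and proofs

Lovász and Yemini [12] proved that 6-connected graphs are rigid. Jackson and Jordán [8] weakened the hypothesis to $(6,2)$-connectivity, and Jordán [9] packed $k$ rigid spanning subgraphs in $6k$-connected graphs. The theorem of [2] unifies these results.

The proof in [2] quotes the matroid union theorem [4] and the Lovász–Yemini rank formula [12], which contains Laman's theorem [10]. It chooses a smallest minimizer $F$ in the union formula and an optimal cover of $F$. It then uses two auxiliary families to relate the components of $(V,F)$ to the cover, and combines three claims.

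Gu [6] refines the hypothesis and streamlines the count. He keeps both quoted theorems, the extremal choice of $F$, and the comparison of components with the cover. Hasanvand [7] treats more general notions of rigidity.

Recently Bai, Bang-Jensen and Yan [1] proved a packing theorem in all dimensions. It assumes ordinary vertex connectivity, so it does not contain the theorem of [2]. Its proof uses matroid union, Villányi's theorem [14] and a min–max theorem on connectivity augmentation.

### What is new

1. **A shorter deduction from the same tools (Section 2).** We prove one lemma: for real $t\ge1$, deleting any $m$ edges from a $(6t,2t)$-connected graph leaves at most $m/t$ internal degrees of freedom. The lemma mentions neither trees nor packings. With it, no smallest minimizer is needed, the cover sets need not be connected, and components are never compared with the cover.

2. **No quoted theorems (Section 3).** Both tools follow from a one-line identity. In particular, the substance of Laman's theorem takes one paragraph, with no inductive construction, tree decomposition or special position. A reader who accepts the two tools, as [2] and [6] do, can skip this section.

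3. **A weaker hypothesis.** The second connectivity parameter is $2k+2\ell/3$ instead of $2k$. This is a strict improvement for every $\ell\ge1$.

### Credit for ideas

Splitting cover sets into private and shared vertices comes from [2], and our lemma is a weighted form of the count given there for a single rigid subgraph. Bounding each rank deficiency separately, by fractions of $m$ that sum to one, is done for vertex connectivity in [1].

Identity (6) below is familiar from the theory of matrix spaces [5, 11], and representing a matroid union by a block matrix is classical (see [13]). Equation (8) is an infinitesimal form of an observation of Connelly [3]. I have not seen it used to prove the rank formula as it is here.

## 2. Proof of the Theorem

Give each vertex $v$ a position $p_v$, where the $2n$ coordinates are independent indeterminates. Let $\mathbb K$ be the field of rational functions in them over $\mathbb Q$. The **rigidity matrix** $R$ has one row for each edge, and acts on vectors $x\in(\mathbb K^2)^V$ by
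$$(Rx)_{uv}=\langle p_v-p_u,\;x_v-x_u\rangle .$$
For $F\subseteq E$, let $r(F)$ be the rank of the rows indexed by $F$.

Write $(a,b)^\perp=(-b,a)$. The *trivial motions* $x_v=\theta p_v^\perp+w$, with $\theta\in\mathbb K$ and $w\in\mathbb K^2$, form a 3-dimensional subspace of $\ker R$. Hence $r(F)\le 2n-3$. The graph $(V,F)$ is **rigid** if equality holds.

In the oriented edge–vertex incidence matrix of $G$, the independent sets of rows are the forests. The rows indexed by $F$ have rank $n-c(F)$, where $c(F)$ is the number of components of $(V,F)$.

Here are the two classical tools. Both are proved in Section 3.

**Fact A** (rank formula [12]). *For every $F\subseteq E$ there are sets $X_1,\dots,X_h\subseteq V$, each of size at least 2, such that every edge of $F$ lies inside some $X_i$ and $r(F)=\sum_i(2|X_i|-3)$.*

**Fact B** (matroid union [4], for matrices). *Let $A_1,\dots,A_q$ be matrices over a field, with rows indexed by $E$. Let $r_i(F)$ be the rank of the rows of $A_i$ indexed by $F$. There are pairwise disjoint sets $I_1,\dots,I_q\subseteq E$, with $I_i$ independent in $A_i$, and a set $F\subseteq E$, such that*
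$$\sum_i|I_i|=|E\setminus F|+\sum_i r_i(F).$$

**Lemma.** *Let $t\ge1$ be real and let $G$ be $(6t,2t)$-connected. If $F\subseteq E$ and $m=|E\setminus F|$, then*
$$r(F)\ge 2n-3-\frac mt. \tag{1}$$

*Proof.* Take the sets of Fact A. If one of them is $V$, then $r(F)\ge 2n-3$ and we are done. Otherwise, discard the sets of size 2, say $s$ of them, and add a singleton for each vertex that lies in no remaining set. The resulting list $\mathcal H$ of proper subsets of $V$ satisfies
$$r(F)\ge s+\sum_{X\in\mathcal H}(2|X|-3).$$
Call an edge of $G$ *loose* if it lies inside no member of $\mathcal H$. As $G$ is simple, at most $m+s$ edges are loose.

Call a vertex *private* if it lies in exactly one member of $\mathcal H$, and *shared* otherwise. Let $S_X$ be the set of shared vertices of $X$. Then
$$\sum_{X\in\mathcal H}(2|X|-|S_X|)\ge 2n, \tag{2}$$
because a private vertex contributes 2 to one term, and a shared vertex contributes 1 to at least two terms.

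At least $2t(3-|S_X|)$ edges join $X\setminus S_X$ to $V\setminus X$. If $X\ne S_X$, this is the connectivity hypothesis. If $X=S_X$, then $X$ is not an added singleton, so $|S_X|\ge3$ and the bound is trivial. All these edges are loose. Each is counted for at most two sets $X$, since the sets $X\setminus S_X$ are disjoint. Hence
$$\sum_{X\in\mathcal H}(3-|S_X|)\le\frac{m+s}{t}. \tag{3}$$

Subtracting (3) from (2), and using $t\ge1$, we obtain
$$r(F)\ge s+2n-\frac{m+s}t\ge 2n-\frac mt. \tag{4}$$
This proves (1). ∎

*Proof of the Theorem.* Apply Fact B to $k$ copies of $R$ and $\ell$ copies of the incidence matrix, and put $m=|E\setminus F|$.

If $c(F)\ge2$, then at least $6t$ edges leave each component of $(V,F)$, so $m\ge 3t\,c(F)$. Thus, whether or not $(V,F)$ is connected,
$$n-c(F)\ge n-1-\frac m{3t}. \tag{5}$$
By (1), (5) and $t=k+\ell/3$,
$$\sum_i|I_i|\;\ge\; m+k\Big(2n-3-\frac mt\Big)+\ell\Big(n-1-\frac m{3t}\Big)\;=\;k(2n-3)+\ell(n-1).$$
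The first $k$ sets $I_i$ have at most $2n-3$ edges each, and the other $\ell$ have at most $n-1$ each. So all these bounds are attained. The first $k$ sets therefore form rigid spanning subgraphs, and the others form spanning trees. ∎

## 3. Both tools from the product rule

Let $A$ be a matrix, $\omega$ a row vector and $x$ a column vector, all with rational functions as entries. Let $\partial$ be the partial derivative with respect to one of the variables. Then
$$\omega A=0\ \text{ and }\ Ax=0\quad\Longrightarrow\quad \omega(\partial A)x=0. \tag{6}$$
Indeed, differentiating $Ax=0$ gives $(\partial A)x+A(\partial x)=0$, and we multiply by $\omega$ on the left.

A vector $\omega$ with $\omega A=0$ is called a *dependency*. We write $A[F]$ for the submatrix formed by the rows indexed by $F$.

### Proof of Fact A

A *motion* of $B\subseteq E$ is a vector $x\in\ker R[B]$. Equivalently, each edge $uv\in B$ has an *angular velocity* $\theta_{uv}\in\mathbb K$ with
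$$x_v-x_u=\theta_{uv}(p_v-p_u)^\perp .$$

Call a nonempty edge set $B$ *solid* if it forms a connected graph and, in every motion of $B$, all its edges have the same angular velocity $\theta$. In that case $x_v-\theta p_v^\perp$ is constant on the vertex set $V(B)$ of $B$. So every motion is trivial on $V(B)$, and $r(B)=2|V(B)|-3$.

**Every minimal dependent set $C$ is solid.** It is connected, since different components use disjoint sets of columns. By minimality, $R[C]$ has a nonzero dependency $\omega$ that is unique up to scaling and has no zero entry. Being a dependency means that
$$\sum_{u:\,uv\in C}\omega_{uv}(p_v-p_u)=0\qquad\text{for every } v\in V. \tag{7}$$
Let $x$ be a motion of $C$. Apply (6) to $R[C]$, differentiating with respect to each of the two coordinates of $p_v$. This gives
$$\sum_{u:\,uv\in C}\omega_{uv}(x_v-x_u)=0\qquad\text{for every } v\in V. \tag{8}$$
Substitute $x_v-x_u=\theta_{uv}(p_v-p_u)^\perp$ and undo the rotation $\perp$. We find that $(\omega_e\theta_e)_{e\in C}$ also satisfies (7). It is therefore a multiple of $\omega$, so all the $\theta_e$ are equal. Thus $C$ is solid.

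Single edges are solid, and the union of two solid sets with a common edge is solid. Hence the maximal solid subsets $B_1,\dots,B_h$ of $F$ partition $F$. Every minimal dependent subset of $F$ lies within one $B_i$, so a union of bases of the $B_i$ is independent. Therefore
$$r(F)=\sum_i r(B_i)=\sum_i\big(2|V(B_i)|-3\big),$$
and we take $X_i=V(B_i)$. ∎

### Proof of Fact B

Adjoin new indeterminates $z_{ie}$, for $1\le i\le q$ and $e\in E$, to the field. This does not change the functions $r_i$. Put
$$Z_i=\operatorname{diag}(z_{ie}:e\in E),\qquad A=\big(\,Z_1A_1\mid\cdots\mid Z_qA_q\,\big).$$

Take a largest nonsingular square submatrix of $A$. The Laplace expansion of its determinant along the $q$ column blocks has a nonzero term. This term partitions the rows of the submatrix into sets $I_1,\dots,I_q$, with $I_i$ independent in $Z_iA_i$ and hence in $A_i$.

Let $F$ be the set of all $e$ such that $\omega_e\ne0$ for some dependency $\omega$ of $A$. Every dependency is supported on $F$, so
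$$\sum_i|I_i|=\operatorname{rank}A=|E\setminus F|+\operatorname{rank}A[F].$$

Let $x=(x_1,\dots,x_q)\in\ker A[F]$ and $e\in F$. Choose a dependency $\omega$ of $A[F]$ with $\omega_e\neq0$. Applied to $A[F]$ and $\partial/\partial z_{ie}$, identity (6) reads $\omega_e\,(A_ix_i)_e=0$. Hence $x_i\in\ker A_i[F]$ for every $i$. The reverse inclusion is clear, so
$$\ker A[F]=\ker A_1[F]\times\dots\times\ker A_q[F].$$
Taking codimensions gives $\operatorname{rank}A[F]=\sum_i r_i(F)$. ∎

## 4. Two remarks

**Deleting edges.** It is remarked in [2] that the packing can avoid any prescribed set $D$ of at most $3k+\ell=3t$ edges. This also holds under our hypothesis. Apply Fact B to the rows indexed by $E\setminus D$, and again put $m=|E\setminus F|$. The proofs above show that either $r(F)=2n-3$ or (4) holds, and that either $c(F)=1$ or $c(F)\le m/(3t)$. Since $|D|\le3t$, both (1) and (5) remain true with $m-|D|$ in place of $m$. The final computation is then unchanged.

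**The hypothesis is strictly weaker for $\ell\ge1$.** Take two complete graphs, each on at least $6t+3$ vertices, with exactly three vertices in common. Deleting at most two vertices leaves a $6t$-edge-connected graph, so this graph is $(6t,2t)$-connected. Deleting the three common vertices disconnects it, so it is not $(6k+2\ell,2k)$-connected.
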